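# Polynomial-time approximation of the full sampling distribution under the coalescent with recombination for many loosely linked loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability of a multi-locus sample under the coalescent with recombination has no known closed form, and the recursion that defines it has exponentially many unknowns. Asymptotic formulas exist when the recombination rate $\rho$ between neighboring loci is large, but they concern a *fixed* number $L$ of loci. Here $L$ is allowed to grow. For a fixed sample size, we give a randomized algorithm that evaluates the exact sampling distribution with total error at most $\varepsilon$, and hence the likelihood of a typical sample with small relative error. It runs in polynomial time when $L/\varepsilon$ is at most any fixed power of $\rho$, and in quasi-polynomial time as long as $\rho$ exceeds a certain power of $\log(L/\varepsilon)$. It also samples genealogies from the posterior, and it applies to every finite-alleles mutation model.

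## 1. Introduction

The coalescent with recombination [10, 12] is the standard model for the ancestry of a sample of chromosomes, and likelihood-based inference under it requires the probability of the observed sample. At one locus there are classical formulas such as that of Ewens [7]. With recombination, the sampling probability solves a linear system whose size is exponential in the number of loci. Importance sampling [8, 10] and Markov chain Monte Carlo [16] target the exact value, but come with no bound on how their cost grows along the chromosome. Sequentially Markov models [11, 21] are much faster, but they replace the ancestral process, which is not Markov along the sequence [25], by a different one.

An analytic approach was introduced by Jenkins and Song [14], who expanded the two-locus sampling probability as
$$q=q_0+\frac{q_1}{\rho}+\frac{q_2}{\rho^2}+\cdots \tag{1}$$
and later showed how to compute every coefficient [15]. Bhaskar and Song [3] found $q_0$ and $q_1$ for any number $L$ of loci. Coupling proofs followed, by Jenkins, Fearnhead and Song [13] for two loci and by Alberti [1] in general. In all of this work $L$ stays fixed as $\rho\to\infty$. Each pair of neighboring loci departs from independence with probability of order $1/\rho$, so a few terms of (1) cannot be expected to suffice once $L$ is a large power of $\rho$. Long chromosomes have been studied through mixing properties [6, 23] and the geometry of ancestral segments [17], but these results do not give the likelihood.

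Our goal is to compute the sampling distribution itself, to any prescribed accuracy, when $L$ is large. We show that this takes polynomial time if $L$ is polynomial in $\rho$, and quasi-polynomial time for $L$ up to $\exp(\rho^{\delta})$, where $\delta>0$ is a constant. To our knowledge, no bound subexponential in $L$ was known in this range. The main step is a new construction of the ancestral process from Poisson clocks. In it, the data on either side of any gap can be recovered from that side's clocks and a short list of corrections, even though many lineages span the gap.

Several ideas are borrowed. The estimator is a particle method of the "go with the winners" type [2]. That crude intermediate approximations can be boosted goes back to Sinclair and Jerrum [22], and average-case versions appear in [9]. Our variance bound uses the second-moment expansion of Cérou, Del Moral and Guyader [4], with a truncation in the spirit of [5]. The backward exploration of clocks resembles information percolation [20], the sum over scales is a form of power counting [24], and the overall plan is analogous to the use of area laws for quantum chains [18].

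The result has limits. The sample size is fixed, the guarantee is for typical samples, and the exponents are too large for practical use. We do not settle the case in which $\rho$ is fixed and $L\to\infty$.

Section 2 describes the model and the construction. Section 3 states the results, Section 4 illustrates the construction with three loci, and Section 5 contains the proofs.

## 2. Preliminaries

### 2.1. Model

We use the model of [3] and write $[m]=\{1,\dots,m\}$. There are $L\ge2$ loci in a row, and *gap* $l$ separates loci $l$ and $l+1$. Locus $l$ has at most $K$ alleles. It mutates at rate $\theta_l/2\le\bar\theta$, according to an ergodic transition matrix with stationary distribution $\pi^{(l)}$. Backwards in time, each pair of lineages coalesces at rate 1, and a lineage with ancestral material on both sides of gap $l$ splits there at rate $\rho_l/2$.

For an ordered sample of $n$ haplotypes, let $Y_l$ be the vector of alleles at locus $l$, and let $Y=(Y_1,\dots,Y_L)$. The sampling distribution is $q(y)=\mathbb P(Y=y)$.

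Given an accuracy $0<\varepsilon\le1/4$, we assume that
$$\rho\le\rho_l\le c\rho\quad\text{for all } l,\qquad \rho\ge\big(\log(L/\varepsilon)\big)^{C}. \tag{2}$$
The numbers $n,K,\bar\theta,c$ are fixed. The sufficiently large constant $C$, and all constants implied by $O(\cdot)$, depend only on them. Put
$$X=\frac{L\rho}{\varepsilon},\qquad \Lambda=\log X,\qquad \kappa=\frac{\Lambda}{\log\rho}=1+\frac{\log(L/\varepsilon)}{\log\rho},\qquad T=\Lambda^2 .$$
Running times count arithmetic operations and draws of uniform random numbers.

### 2.2. Notation

**Definition 1** (genes, lineages and links). A *gene* is a pair $(l,i)\in[L]\times[n]$, the copy of locus $l$ in haplotype $i$. Genes are ordered lexicographically, and the *distance* between two genes is the difference of their loci. A state of the ancestral process is a partition of the genes into *lineages*. Two genes are *together* if they lie in one lineage, and they form a *link* if they are consecutive in it. The *length* of a pair of genes is their distance. Pairs are ordered by length, then by the smaller locus, and then in any fixed way.

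**Definition 2** ($\mathcal A$, the ancestral process). At time 0 the lineages are the $n$ haplotypes. The process $\mathcal A$ is driven by independent Poisson clocks.

1. (Coalesce) Each pair of genes has a clock of rate 1. A ring $\omega$ is a *proposal*. Its length is written $|\omega|$, and the loci of its two genes are its *endpoints*. It is *accepted* if its genes lie in different lineages and form the first pair, in the above order, with one gene in each. The two lineages then merge.
2. (Break) Each gene $(l,i)$ has a clock of rate $\rho_j/2$ for each gap $j\ge l$. If it rings while $(l,i)$ is the first gene of a link spanning gap $j$, that link is removed and the lineage splits.
3. (Mutate) Each gene $(l,i)$ has a clock of rate $\theta_l/2$ with independent uniform marks. A ring is a mutation if $(l,i)$ is the first gene of locus $l$ in its lineage.

Each locus has one more uniform variable. It is used to draw from $\pi^{(l)}$ the ancestral allele at time $T$, or at the most recent common ancestor if that is later. The marks then carry the alleles to the present.

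Exactly one clock governs each possible merger, split or mutation. Hence $\mathcal A$ is the coalescent with recombination, and the resulting sample $Y$ has law $q$.

**Definition 3** ($\xi_l$ and $\xi_R$, clocks by position). Let $\xi_l$ consist of the following, restricted to $[0,T]$: the proposals whose larger endpoint is $l$, the break clocks for gap $l-1$, and the mutation variables of locus $l$. A *side* is a set $R=[a]$ or $R=[L]\setminus[a]$, where $1\le a<L$. We write $\xi_R$ for the clocks and variables on $[0,T]$ that involve only genes and gaps inside $R$.

Thus $\xi_1,\dots,\xi_L$ are independent, $\xi_{[a]}=(\xi_1,\dots,\xi_a)$, and the clocks of the opposite side are independent of $\xi_{[a]}$.

**Definition 4** ($\sigma$, short links and pieces). Put $\sigma(t)=\Lambda^6/(\rho t)$. At time $t$ a link is *short* if its length is at most $\sigma(t)$, and *long* otherwise. Removing all long links leaves the *pieces*.

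**Definition 5** ($\mathcal B$, the one-sided process, and faults). Fix a side $R$, and let $\mathcal A^R$ be the restriction of $\mathcal A$ to the genes in $R$. The process $\mathcal B$ starts in the same state as $\mathcal A^R$ and maintains the property

> (S) $\mathcal B$ and $\mathcal A^R$ have the same short links.

Its *ordinary rule* is to apply Definition 2 to its own lineages, using $\xi_R$ and ignoring all other clocks. A proposal is a *fault* if the ordinary rule would violate (S). At a fault, let $G$ be the set of genes of $R$ in the lineage that $\mathcal A$ has just formed, with $G=\varnothing$ if $\mathcal A$ rejects the proposal. Instead of the ordinary rule, $\mathcal B$ performs a *repair*: it breaks every lineage meeting $G$ into pieces, and unites the pieces in $G$.

The set $G$ is a union of pieces, so a repair preserves (S). So does a break, because a link common to both processes is removed by the same clock in both. By (S), two genes of $R$ within distance $\sigma(t)$ are together in $\mathcal A$ if and only if they are together in $\mathcal B$.

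## 3. Main results on computing multi-locus sampling distributions

The first result says that little information has to pass across any gap.

**Proposition 1.** *Assume (2). There is a set $W$ of transcripts, with $|W|\le X^{O(\kappa^3)}$, and for each side $R$ a polynomial-time map $\Phi_R$, such that the following event $\Omega$ has probability at least $1-X^{-2}$: every locus coalesces by time $T$, and for every side $R$,*
$$Y_R=\Phi_R(\xi_R,w)\quad\text{for some } w\in W .$$

These maps define an estimator of $q(y)$. For $a<L$, let $E_a(y)$ be the event that, for every $j\le a$, some $w\in W$ satisfies $\Phi_{[j]}(\xi_{[j]},w)=y_{[j]}$. Let $E_L(y)$ be the event that $E_{L-1}(y)$ holds, every locus coalesces by time $T$, and $Y=y$.

Start with $N$ empty particles, all of which count as survivors. At stage $a=1,\dots,L$, form $N$ new particles independently. Each copies a uniformly chosen survivor of the previous stage and appends a fresh copy of $\xi_a$. It survives if it lies in $E_a(y)$, which is tested by running through $W$. If $N_a$ particles survive stage $a$, return
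$$\hat q(y)=\prod_{a=1}^L\frac{N_a}{N},$$
stopping with the value 0 if some $N_a$ is zero.

**Proposition 2.** *If $N\ge 8LK^n|W|^4X^{12}/\varepsilon^2$, then $\mathbb E\,\hat q(y)\le q(y)$ for every $y$, and*
$$\sum_y\mathbb E\,\big|\hat q(y)-q(y)\big|\le\varepsilon . \tag{3}$$

Together these give our main result.

**Theorem 1.** *Under (2), there is a randomized algorithm that, given any sample $y$, returns an estimate $\hat q(y)$ in expected time*
$$(L\rho/\varepsilon)^{O(\kappa^3)},$$
*and whose estimates satisfy (3). In particular, for a sample $Y$ drawn from the model,*
$$\mathbb E\,\Big|\frac{\hat q(Y)}{q(Y)}-1\Big|\le\varepsilon .$$
*The time is polynomial in $L$, $\rho$ and $1/\varepsilon$ if $L/\varepsilon\le\rho^\gamma$ for a fixed $\gamma$, and is at most $\exp(O(\Lambda^4))$ throughout the range (2).*

The idea behind Proposition 1 is as follows. A merger is always governed by the closest pair of genes. Therefore one long link to a distant region cannot change what happens locally, and a fault far from the cut requires a cycle of long proposals at almost every intermediate scale. These cycles make the probability of a fault inversely proportional to its distance from the cut, which sums to a logarithm. The transcript is the list of faults.

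The theorem also yields the two computations needed for inference.

**Corollary 1.** *Assume (2).*

*(i) Let the algorithm also return the ancestral process of a uniformly chosen final survivor, stopped when the last locus coalesces. On average over $Y$, its law is within total variation distance $2\varepsilon$ of the posterior law of that process.*

*(ii) Let $q^{(1)},\dots,q^{(J)}$ be the sampling distributions for $J$ choices of parameters satisfying (2), and let $Y$ be drawn from any one of them. With probability at least $1-\sqrt{J\varepsilon}$,*
$$\max_j\big|\hat q^{(j)}(Y)-q^{(j)}(Y)\big|\le\sqrt{J\varepsilon}\,\max_j q^{(j)}(Y).$$

*Remark.* The proofs use only that $Y_l$ is determined by the genealogy and mutation variables at locus $l$, and that it takes at most $K^n$ values. The results therefore also cover unphased genotypes and any fixed pattern of unspecified alleles.

## 4. An explicit example: the three-locus case

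Take $n=2$, $L=3$ and $R=\{2,3\}$, and write $l_i$ for the gene $(l,i)$.

Suppose the very first event is the proposal $\{1_1,1_2\}$, at a time with $\sigma(t)\ge1$. Then $\mathcal A$ accepts it and all three loci coalesce, but $\mathcal B$ does not see this clock. This is a fault with $G=\{2_1,2_2,3_1,3_2\}$. The set $G$ has two pieces, so naming $2_1$ and $2_2$ describes it. Two names would also suffice for a long stretch of loci. Events of this kind, in which haplotypes coalesce before recombining, account for the term $q_1$ in (1).

Now suppose $\sigma(t)<1$ and all six genes are separate. Let the proposals
$$\{1_1,3_1\},\qquad\{1_2,3_2\},\qquad\{1_1,1_2\}$$
occur in this order, with no break between them. The first two do not change $\mathcal A^R$. The third makes locus 3 coalesce, so it is a fault with $G=\{3_1,3_2\}$. Had the third proposal been $\{3_1,3_2\}$, then $\mathcal A$ would have rejected it and the ordinary rule would have accepted it, giving a fault with $G=\varnothing$. Without the second proposal, neither would be a fault.

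Heuristically, a link of length $r$ is present with probability of order $1/(\rho r)$. On a long chromosome about $L/\rho$ links then span a central gap, while pairs of parallel links produce faults at a rate of only about $\rho^{-2}\log L$. The proof controls all the more complicated patterns.

## 5. Proofs of main results

Since $\log(L/\varepsilon)>2$, condition (2) gives $\rho\ge2^C$. Also $\Lambda\le2\max\{\log\rho,\log(L/\varepsilon)\}$. By taking $C$ large we may therefore assume that $\Lambda$ exceeds any prescribed constant, and that $\rho$ exceeds any prescribed power of $\Lambda$. Put
$$k=\lceil30\kappa\rceil,\qquad\text{so that}\qquad k\le31\Lambda,\quad\rho^{-k/2}\le X^{-15}.$$

### 5.1. Proof of Proposition 1

Fix a side $R$, with the cut between loci $a$ and $a+1$.

#### Step 1: regularity

Suppose a merger creates or destroys a link of length $r$. Then the two lineages contain genes within distance $r$ of each other. These are the ends of the new link, or an end of the old link and a gene inserted into it. So the accepted proposal has length at most $r$. In particular, a fault at time $t$ has length at most $\sigma(t)$, and it is accepted by $\mathcal A$ or by the ordinary rule in $\mathcal B$.

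Call locus $l$ *open* at time $t$ if at least one of the following holds:

- $\sigma(t)<1$;
- $l\in\{1,a,a+1,L\}$;
- for $j=l-1$ or $j=l$, some gene at locus $j$ has had a ring of its break clock for gap $j$.

Openness depends only on the break clocks, and an open locus stays open. A proposal is *open* if both endpoints are open at its time.

If $l$ is not open, then $(l-1,i)$, $(l,i)$ and $(l+1,i)$ are together in $\mathcal A$ for each $i$. By (S), the same holds in $\mathcal B$ when $l\in R$. A pair with an endpoint at $l$ is then never the first pair between two lineages. Indeed, if its length is positive, moving that gene one locus towards the other shortens it. If its length is zero, moving both genes one locus to the left gives an earlier pair. Hence *all accepted proposals and all faults are open*.

Below, $u$ ranges over the powers of two in $[X^{-11},T]$. For each $u$, put $h=h(u)=\lceil\sigma(u)\rceil$, and divide the loci into consecutively numbered *cells* of $h$ loci.

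**Lemma 1.** *With probability at least $1-X^{-6}$, the following hold.*

*(R1) There is no proposal before time $X^{-10}$. By time $T$ there are at most $X^{10}$ rings, and every locus has coalesced.*

*(R2) Up to time $T$, two genes at distance $r\ge1$ never stay together, in $\mathcal A$ or in $\mathcal B$, for a time $\Lambda^2/(\rho r)$.*

*(R3) For every $u$, each cell contains at most $\Lambda^7$ loci that are open at time $4u$.*

*Proof.* Proposals occur at total rate at most $n^2L^2$, and the expected number of rings by time $T$ is at most $X^3$. Some locus fails to coalesce with probability at most $Ln^2e^{-T}$. Thus (R1) fails with probability at most $3X^{-7}$.

A period during which two genes are together begins at time 0 or at a proposal. While it lasts, breaks end it at rate at least $\rho r/2$. By the strong Markov property and a union bound, (R2) fails with probability at most $X^{O(1)}e^{-\Lambda^2/2}$.

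If $\sigma(4u)<1$, then $h\le4$ and (R3) is trivial. Otherwise, the number of rings that can open a locus of a given cell by time $4u$ is Poisson with mean $O(\rho uh)=O(\Lambda^6)$, and each ring opens at most two loci. A Chernoff bound shows that (R3) fails with probability at most $X^{O(1)}e^{-\Lambda^6}$. $\square$

#### Step 2: counting configurations of proposals

A *$u$-constellation* is a list $\omega_1,\dots,\omega_m$ of distinct open proposals, with times $t_j\in[u,4u]$, that has two properties.

(C1) The endpoints form a connected graph when we join the two endpoints of each proposal, and also any two endpoints within distance $2h$.

(C2) For each $j\ge2$ there is $i<j$ with $|t_j-t_i|\le\Lambda^4/(\rho\max\{|\omega_j|,h\})$.

Let $p_{2j-1}\le p_{2j}$ be the numbers of the cells containing the endpoints of $\omega_j$, and put $d_j=p_{2j}-p_{2j-1}$. Let $g_1,\dots,g_{2m-1}$ be the successive differences of $p_1,\dots,p_{2m}$ after sorting. For real $s\ge2$, define
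$$D(s)=\#\{j:d_j>s\}-\#\{i:g_i>s\}.$$
Splitting the sorted list at the differences larger than $s$ gives $1+\#\{i:g_i>s\}$ *groups*. By (C1), these groups are connected by proposals, and a proposal joining two groups has $d_j>s$. Hence $D(s)\ge0$.

Call $s\ge8$ *clean* if no $g_i$ lies in $(s/(8m),s]$. Let $\Delta$ be the absolute difference between $p_1$ and the number of the cell containing locus $a$. A constellation is a *witness* if:

- $m<k$ and $|\omega_1|\le h$;
- $D(s)\ge1$ for every clean $s\le\Delta$;
- $u\le\Lambda^6/\rho$ in the case $m=1$.

**Lemma 2.** *Condition on break clocks satisfying (R3). With probability at least $1-X^{-10}$, there is no constellation with $k\le m\le2k$, and there are no $k$ witnesses with pairwise disjoint sets of proposals.*

*Proof.* Given the break clocks, the open proposals form a Poisson process. By the multivariate Mecke formula [19, Chapter 4], the expected number of tuples of distinct points in a given set is the product intensity of that set.

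Fix $u$, a size $m\le2k$, and the cells $p_1,\dots,p_{2m}$. Each proposal has at most $(n\Lambda^7)^2$ choices of genes. The time $t_1$ ranges over an interval of length $3u$. Since $\max\{|\omega_j|,h\}\ge\max\{1,d_j\}/2$, each later $t_j$ ranges over a set of measure at most $4m\Lambda^4/(\rho\max\{1,d_j\})$. The expected number of constellations with these cells is therefore at most
$$u\,\Lambda^{O(m)}\rho^{1-m}\prod_{j=2}^m\frac1{\max\{1,d_j\}} . \tag{4}$$

Integrating the definition of $D$ against $ds/s$ gives
$$\prod_{j=1}^m\max\{1,d_j/2\}=\exp\Big(\int_2^\infty D(s)\frac{ds}{s}\Big)\prod_{i=1}^{2m-1}\max\{1,g_i/2\}. \tag{5}$$
The cells are determined by $p_1$, the differences $g_i$, and a permutation. Moreover, $\sum_{g=0}^L1/\max\{1,g/2\}=O(\Lambda)$ and $(2m)!=\Lambda^{O(m)}$. So, for fixed $p_1$, the sum of $\prod_{j=1}^m1/\max\{1,d_j\}$ over all cells compatible with (C1) is at most $\Lambda^{O(m)}$.

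The factor with $j=1$ is missing from (4), which costs at most $L$, and there are at most $L$ choices of $p_1$. The values of $u$ sum to at most $2T$. The expected number of constellations with $k\le m\le2k$ is thus at most
$$L^2\sum_{m=k}^{2k}\Lambda^{O(m)}\rho^{1-m}\le X^4\rho^{-k/2}\le X^{-11}.$$

For a witness, $d_1\le1$, so no factor is missing. Each $g_i$ spoils cleanness only for $s\in[g_i,8mg_i)$, a set of $ds/s$-measure at most $\log(8m)$. Consequently
$$\exp\Big(-\int_2^\infty D(s)\frac{ds}s\Big)\le\frac{8(8m)^{2m}}{\max\{1,\Delta\}} .$$
Summing $1/\max\{1,\Delta\}$ over $p_1$ costs only $O(\Lambda)$. The expected number of witnesses is therefore at most
$$\frac{\Lambda^{O(1)}}{\rho}+\sum_{m=2}^{k}\Lambda^{O(m)}\rho^{1-m}\le\rho^{-1/2},$$
where the first term uses the restriction on $u$ when $m=1$. By the Mecke formula again, the expected number of $k$-tuples of disjoint witnesses is at most $\rho^{-k/2}\le X^{-15}$. $\square$

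From now on assume the conclusions of Lemmas 1 and 2. The rest of the argument is deterministic.

#### Step 3: the history of a proposal

Let $\omega$ be an open proposal at time $t\le T$. The *lineages of $\omega$* are the $\mathcal A$-lineages of its two genes, together with the $\mathcal B$-lineages that meet them, all taken just before $t$. Only these lineages can change at $\omega$.

A merger *joins* the pairs of genes that it brings together. In $\mathcal B$ we also say that a fault joins any two genes that come from lineages meeting $G$ and are together after the repair. The *parents* of $\omega$ are defined as follows.

1. For each pair of genes at distance greater than $\sigma(t)$ in one lineage of $\omega$, take the last proposal that joined them in that process.
2. For each link inside $R$ of a lineage of $\omega$ that is not a link of the other process, take the event at which it last became a link of this process only.

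A parent of the first kind exists because, by (R2), such a pair has not been together since time 0. A parent of the second kind is a proposal, because the two processes start with the same links and a break removes a common link from both. The link in question is long, by (S).

In either case, let $r>\sigma(t)$ be the distance between the two genes, and let $\omega'$ be the parent, at time $t'$. Then $\omega'$ is accepted or is a fault, so it is open. Both genes lie in lineages of $\omega'$. By (R2) and Step 1,
$$t-t'\le\frac{\Lambda^2}{\rho r}\le\Lambda^{-4}t,\qquad|\omega'|\le\max\{r,\sigma(t')\}\le2r . \tag{6}$$
If $t\le4u$, then $r\ge\lceil\sigma(t)\rceil\ge h/4$, and hence
$$t-t'\le\frac{4\Lambda^2}{\rho\max\{|\omega'|,h\}} . \tag{7}$$

The *history* $H(\omega)$ consists of $\omega$, its parents, their parents, and so on.

**Lemma 3.** *Every history has fewer than $k$ elements. Suppose the times in $H(\omega)$ lie in $[u,4u]$. Then $H(\omega)$, listed by decreasing time, is a $u$-constellation, and every gene in a lineage of $\omega$ is within distance $h$ of an endpoint of $H(\omega)$.*

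*Proof.* We use induction on time. The histories of the parents have fewer than $k$ elements, so by (6) all times in $H(\omega)$ lie in $[(1-k\Lambda^{-4})t,t]$. A suitable $u$ therefore exists, for example the one with $3u/2\le t<3u$. Fix any suitable $u$.

Start from $\{\omega\}$ and add the histories of the parents one at a time. Each set so obtained satisfies (C2), by (7). Call a gene *covered* if it is within $h$ of an endpoint of the current set. By induction, the history of a parent covers both genes that define that parent. So (C1) is preserved whenever one of those two genes is already covered.

First add the parents defined by a gene of $\omega$ and another gene in its $\mathcal A$-lineage. Since $\sigma(t)\le h$, both $\mathcal A$-lineages are then covered.

Next add the parents defined by pairs $x,z$ that are together in $\mathcal B$, with $x$ in one of those $\mathcal A$-lineages. If such a pair has length at most $\sigma(t)$, then $z$ lies in the $\mathcal A$-lineage of $x$, by (S). So all lineages of $\omega$ are now covered, and the remaining parents can be added in any order.

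Every intermediate set is thus a constellation, and each addition contributes fewer than $k$ elements. By Lemma 2, the size never reaches $k$. $\square$

#### Step 4: a fault requires cycles

Call a fault *primary* if its history contains no other fault.

**Lemma 4.** *The history of a primary fault is a witness.*

*Proof.* Let $\omega_1$ be a primary fault at time $t$. Put $H=H(\omega_1)$ and choose $u$ as in Lemma 3. Then $m=|H|<k$ and $|\omega_1|\le\sigma(t)\le h$.

Suppose $m=1$ and $\sigma(t)<1$. Since $\omega_1$ has no parents, each of its lineages lies at a single locus. By (S), the processes $\mathcal A^R$ and $\mathcal B$ then respond identically, so $\omega_1$ is not a fault. Hence $m=1$ implies $u\le t\le\Lambda^6/\rho$.

It remains to exclude $D(s)=0$ for a clean $s\le\Delta$. Suppose this occurs. For each group at scale $s$, take the interval of cells that it spans and enlarge it by one cell on each side. Call the resulting intervals of loci *zones*.

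By Lemma 3, all genes in lineages of elements of $H$ lie in zones. Since $s$ is clean, the cell numbers in a group differ by less than $s/4$. So two genes in one zone are at distance less than $(s/4+3)h$, while two genes in different zones are at distance greater than $(s-3)h$. As $s\ge8$, we obtain:

> (Z) Every pair within a zone is shorter than every pair between zones, and every pair between zones is longer than $h$.

A proposal of $H$ joins different zones exactly when $d_j>s$. Since $D(s)=0$, these proposals form a spanning tree on the zones. Give each zone $U$ a basis vector $e_U$ of a real vector space, and give a proposal joining $U$ to $U'$ the vector $e_U-e_{U'}$. Because the proposals form a tree, their vectors are linearly independent.

*Claim A. For $\omega\in H$, two distinct lineages of $\omega$ in the same process meet at most one common zone.*

Fix the process. Attach to every lineage $I$, at every time, a subspace $V(I)$. These subspaces are initially zero and evolve as follows.

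- At an ordinary merger, add the two subspaces. If the proposal is an edge of the tree, add its vector as well.
- At a break, each part receives those vectors of $V(I)$ that are supported on zones it meets.
- At a repair, the resulting lineages receive the zero subspace.

At all times the subspaces of the current lineages form a direct sum, contained in the span of the tree edges that have already occurred. This is preserved at repairs, and also at mergers, because the tree vectors are independent. At a break, the two parts lie on opposite sides of a gap, so they meet at most one common zone. All our vectors have coordinate sum zero, so the two new subspaces intersect trivially.

Next, suppose a lineage $I$ of some $\omega\in H$ contains genes $x\in U$ and $z\in U'$. We show by induction on time that $e_U-e_{U'}\in V(I)$. This is trivial if $U=U'$. Otherwise, by (Z), the pair defines a parent $\omega'\in H$ of the first kind. This parent is not a fault, so it is an ordinary merger. One merging lineage contains $x$ and a gene of $\omega'$, and the other contains $z$ and the other gene of $\omega'$. By induction, $e_U-e_{U'}$ lies in the merged subspace. From then until $\omega$, the genes $x$ and $z$ stay together and no repair affects their lineage, so the vector is retained.

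Two lineages of $\omega$ meeting the same two zones would therefore have a nonzero vector in common. This contradicts the direct sum and proves Claim A.

Now let $U$ be the zone containing $\omega_1$. Its cells are within $s/4+1<\Delta$ of $p_1$, so it does not contain locus $a$. Thus $U$ is either disjoint from $R$ or contained in $R$.

By Claim A, a merger at $\omega_1$, in either process, involves two lineages that have only the zone $U$ in common. By (Z), it changes no short link outside $U$. If $U$ is disjoint from $R$, it follows that $\omega_1$ is not a fault, a contradiction. So assume $U\subseteq R$.

Call $\omega\in H$ *matched* if every link inside $U$ of a lineage of $\omega$ is a link of both processes.

*Claim B. If $\omega$ is matched and lies in $U$, then $\mathcal A$ and the ordinary rule in $\mathcal B$ make the same changes to the links inside $U$.*

The genes of a lineage that lie in $U$ are connected by links inside $U$. Hence, for each gene of $\omega$, its $\mathcal A$-lineage and its $\mathcal B$-lineage have the same intersection with $U$. If the two genes of $\omega$ are together, both processes reject. Otherwise, by Claim A and (Z), the first pair between the two lineages lies in $U$ in both processes, and so it is the same pair. The processes then make the same decision, with the same effect inside $U$. This proves Claim B.

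*Claim C. Every $\omega\in H$ is matched.*

Take the earliest counterexample, and an offending link $e$. Let $\omega'\in H$ be the corresponding parent of the second kind. It is matched, and it is not a fault. So $\omega'$ is an ordinary merger that creates or destroys $e$ in one of the processes, and both merging lineages meet $U$.

By (Z), the accepted pair lies within a single zone. By Claim A, that zone is $U$. Claim B now shows that $e$ is created or destroyed in both processes at $\omega'$. This contradicts the definition of $\omega'$ and proves Claim C.

By Claims B and C, the ordinary rule at $\omega_1$ preserves (S) inside $U$. We saw above that no short link changes elsewhere. So $\omega_1$ is not a fault, which is the required contradiction. $\square$

#### Step 5: the transcript

The earliest fault in the history of any fault is primary. Choose a maximal family of pairwise disjoint histories of primary faults. By Lemmas 2 and 4, it has fewer than $k$ members. By maximality, the history of every fault meets one of them.

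Fix a member $P$, and choose $u$ so that the time of its fault lies in $[3u/2,3u)$. Add to $P$, one at a time, those histories $H(\omega)$ of faults that meet $P$, listing the new elements by decreasing time. By (6), all times stay in $[u,4u]$. Property (C1) is preserved because each added history meets $P$.

Property (C2) is preserved too. A new fault $\omega$ has $|\omega|\le h$, and by (7) its time is within $4k\Lambda^2/(\rho h)\le\Lambda^4/(\rho h)$ of the time of an element of $P$. Every other new element is a parent of one already listed. By Lemma 2, the union therefore never reaches $k$ elements. Hence *there are fewer than $k^2$ faults*.

At a fault at time $t$, the set $G$ comes from two $\mathcal A$-lineages. By Lemma 3, their genes lie within $h$ of one of fewer than $2k$ endpoints. Distinct pieces of one lineage are at distance at least $\lceil\sigma(t)\rceil\ge h/4$. So $G$ consists of at most $36k$ pieces.

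Record the following for each fault:

- the number of rings of $\xi_R$ that precede it;
- whether it is itself a ring of $\xi_R$;
- the integer $\min\{\lfloor\sigma(t)\rfloor,L\}$;
- one gene from each piece of $G$.

Let $W$ be the set of all lists of fewer than $k^2$ records, each made of at most $36k+3$ integers in $[0,X^{10}]$. Then $|W|\le X^{O(k^3)}$.

The map $\Phi_R(\xi_R,w)$ runs through the rings of $\xi_R$ with the ordinary rule, performing the repairs specified by $w$. It then assigns alleles as in Definition 2. It fails if $w$ is inconsistent or if some locus has not coalesced.

With the true list of faults, this procedure reproduces the successive states of $\mathcal B$. Links of length zero are always short. So by (S) it reproduces the genealogy at each locus of $R$, in the correct order relative to the mutation rings. Its output is therefore $Y_R$.

A union bound over the fewer than $2L$ sides completes the proof. $\square$

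### 5.2. Proof of Proposition 2

Write $M=|W|$ and $Z_a(y)=\mathbb P(E_a(y))$, with $E_0$ the sure event. The events $E_a(y)$ decrease with $a$, and $E_a(y)$ depends only on $\xi_{[a]}$ and $y_{[a]}$. By construction,
$$\sum_{y_{[b]}}\mathbf 1_{E_b(y)}\le M,\qquad\Omega\cap\{Y_{[b]}=y_{[b]}\}\subseteq E_b(y),\qquad Z_L(y)\le q(y). \tag{8}$$

For $1\le a<b\le L$, put $R=[L]\setminus[a]$. Let $Q_{a,b}(y)$ be the probability that $\Phi_R(\xi_R,w)$ agrees with $y$ at loci $a+1,\dots,b$ for some $w\in W$. Its sum over $y_{a+1},\dots,y_b$ is at most $M$. Since $\xi_R$ is independent of $\xi_{[a]}$,
$$\mathbb P\big(\Omega,\ Y_{[b]}=y_{[b]}\mid\xi_{[a]}\big)\le Q_{a,b}(y). \tag{9}$$

We first bound the conditional survival probabilities along a typical realization. Let $V$ be a random element, and let $\nu(V,\cdot)\ge0$ be a function of $y_{[b]}$ with sum at most $\mu$. For $p>0$, the probability that $\Omega$ holds and that
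$$\nu(V,y_{[b]})>\frac{\mu}{p}\,\mathbb P\big(\Omega,\ Y_{[b]}=y_{[b]}\mid V\big)\quad\text{at } y=Y$$
is at most $p$. To see this, condition on $V$ and sum over the offending values of $y_{[b]}$.

Apply this observation with $p=X^{-4}$ to three functions:

- $\mathbb P(E_b(y)\mid\xi_{[a]})$, with $V=\xi_{[a]}$ and $\mu=M$;
- $Z_a(y)Q_{a,b}(y)$, with $V$ trivial and $\mu=M^2$;
- $Z_{b-1}(y)$, with $V$ trivial and $\mu=K^nM$.

By (8) and (9), outside a set of probability $X^{-2}+3L^2p\le\varepsilon/4$, the event $\Omega$ holds and, at $y=Y$,
$$\mathbb P(E_b\mid\xi_{[a]})\le\frac Mp\,Q_{a,b},\qquad Z_aQ_{a,b}\le\frac{M^2}p\,Z_b,\qquad Z_{b-1}\le\frac{K^nM}p\,Z_b .$$
Put $M_1=M^3/p^2$ and $M_2=K^nM/p$. Then, for all $1\le a\le b\le L$,
$$\mathbb P(E_b\mid\xi_{[a]})\le M_1\frac{Z_b}{Z_a},\qquad Z_{b-1}\le M_2Z_b , \tag{10}$$
the first inequality being trivial when $a=b$.

Let $\Gamma(y)$ be the event that $\Omega$ holds, $Y=y$, and (10) holds at $y$. Then $\Gamma(y)\subseteq E_L(y)$, and
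$$\sum_y\big(q(y)-\mathbb P(\Gamma(y))\big)\le\varepsilon/4. \tag{11}$$

Now fix $y$. For a function $f$ of $\xi_{[a]}$, let $\gamma_a(f)$ be $\prod_{j<a}(N_j/N)$ times the average of $f$ over the $N$ particles formed at stage $a$. Set $\gamma_a(f)=0$ if the algorithm has already stopped. Thus $\hat q=\gamma_L(\mathbf 1_{E_L})$.

Write $Sf=\mathbf 1_{E_{a-1}}\mathbb E[f\mid\xi_{[a-1]}]$. Given the earlier stages, the new particles are independent and identically distributed. Hence the conditional mean of $\gamma_a(f)$ is $\gamma_{a-1}(Sf)$, and that of $\gamma_a(f)\gamma_a(g)$ is
$$\Big(1-\frac1N\Big)\gamma_{a-1}(Sf)\,\gamma_{a-1}(Sg)+\frac1N\,\gamma_{a-1}\big(S(fg)\big)\,\gamma_{a-1}(\mathbf 1_{E_{a-1}}). \tag{12}$$
The first identity gives $\mathbb E\,\gamma_L(\mathbf 1_F)=\mathbb P(F)$ for every $F\subseteq E_L$. In particular, $\mathbb E\,\hat q=Z_L\le q(y)$.

Iterate (12), starting from $f=g=\mathbf 1_\Gamma$. This expresses $\mathbb E\,\gamma_L(\mathbf 1_\Gamma)^2$ as a sum over the sets of stages $b_1<\dots<b_r$ at which the second summand is chosen. The empty set contributes at most $\mathbb P(\Gamma)^2$. Any other set contributes at most
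$$N^{-r}Z_{b_1-1}\,\mathbb E\Big[\mathbf 1_\Gamma\,\mathbb P(E_L\mid\xi_{[b_r]})\prod_{i=1}^{r-1}\mathbb P\big(E_{b_{i+1}-1}\mid\xi_{[b_i]}\big)\Big].$$
On $\Gamma$ the bounds (10) apply, and the ratios telescope. This term is therefore at most $(M_1M_2/N)^rZ_L\,\mathbb P(\Gamma)$. Since $M_1M_2=K^nM^4X^{12}$, the choice of $N$ gives
$$\operatorname{Var}\gamma_L(\mathbf 1_\Gamma)\le\Big[\Big(1+\frac{M_1M_2}N\Big)^L-1\Big]q(y)^2\le\frac{\varepsilon^2}4\,q(y)^2 .$$

Finally, $\hat q-\gamma_L(\mathbf 1_\Gamma)$ is nonnegative, with mean at most $q(y)-\mathbb P(\Gamma)$. Thus
$$\mathbb E\,|\hat q(y)-q(y)|\le2\big(q(y)-\mathbb P(\Gamma(y))\big)+\frac\varepsilon2\,q(y).$$
Summing over $y$ and using (11) proves (3). $\square$

### 5.3. Proofs of Theorem 1 and Corollary 1

Take the smallest $N$ allowed by Proposition 2, so that $N=X^{O(\kappa^3)}$. The algorithm draws at most $NL$ fresh sets of clocks. Each has a Poisson number of rings with mean at most $X^3$. It then performs at most $NL$ survival tests, each using at most $|W|$ polynomial-time evaluations. The expected running time is therefore $X^{O(\kappa^3)}$.

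The bound on the relative error follows from (3) on averaging over $Y\sim q$. The last sentence of the theorem follows because $\kappa\le1+\gamma$ when $L/\varepsilon\le\rho^\gamma$, and $\kappa\le\Lambda$ always. This proves Theorem 1.

For Corollary 1(i), let $\xi^*$ be the chosen survivor, with an arbitrary output if there is none. For any event $F$ concerning the stopped ancestral process,
$$\mathbb E\big[\hat q(y)\,\mathbf 1_F(\xi^*)\big]=\mathbb E\,\gamma_L(\mathbf 1_{F\cap E_L})=\mathbb P(F\cap E_L(y)).$$
The right side differs from $\mathbb P(F,\,Y=y)$ by at most $q(y)-Z_L(y)\le\mathbb E|\hat q(y)-q(y)|$. Hence
$$q(y)\,\big|\mathbb P(\xi^*\in F)-\mathbb P(F\mid Y=y)\big|\le2\,\mathbb E\,|\hat q(y)-q(y)| .$$
Take the supremum over $F$, sum over $y$, and apply (3).

For (ii), let $Y$ have law $q^{(i)}$. By (3), for every $j$,
$$\mathbb E\,\frac{|\hat q^{(j)}(Y)-q^{(j)}(Y)|}{q^{(i)}(Y)}\le\varepsilon .$$
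Sum over $j$, apply Markov's inequality, and use $q^{(i)}(Y)\le\max_jq^{(j)}(Y)$. $\square$

## References

1. Alberti, F. (2023). Asymptotic sampling distributions made easy: loose linkage in the ancestral recombination graph. arXiv:2301.07394.
2. Aldous, D. and Vazirani, U. (1994). "Go with the winners" algorithms. In *Proc. 35th IEEE FOCS*, 492–501.
3. Bhaskar, A. and Song, Y. S. (2012). Closed-form asymptotic sampling distributions under the coalescent with recombination for an arbitrary number of loci. *Adv. Appl. Probab.* **44**, 391–407.
4. Cérou, F., Del Moral, P. and Guyader, A. (2011). A nonasymptotic theorem for unnormalized Feynman–Kac particle models. *Ann. Inst. H. Poincaré Probab. Statist.* **47**, 629–649.
5. Chatterjee, S. and Diaconis, P. (2018). The sample size required in importance sampling. *Ann. Appl. Probab.* **28**, 1099–1135.
6. Depperschmidt, A., Pardoux, E. and Pfaffelhuber, P. (2015). A mixing tree-valued process arising under neutral evolution with recombination. arXiv:1505.01165.
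7. Ewens, W. J. (1972). The sampling theory of selectively neutral alleles. *Theor. Popul. Biol.* **3**, 87–112.
8. Fearnhead, P. and Donnelly, P. (2001). Estimating recombination rates from population genetic data. *Genetics* **159**, 1299–1318.
9. Golowich, N., Chen, F., Rohatgi, D., Singhal, R., Domingo-Enrich, C., Foster, D. J. and Krishnamurthy, A. (2026). Reject, resample, repeat: understanding parallel reasoning in language model inference. arXiv:2603.07887.
10. Griffiths, R. C. and Marjoram, P. (1996). Ancestral inference from samples of DNA sequences with recombination. *J. Comput. Biol.* **3**, 479–502.
11. Henderson, D., Zhu, S., Cole, C. B. and Lunter, G. (2021). Demographic inference from multiple whole genomes using a particle filter for continuous Markov jump processes. *PLoS ONE* **16**, e0247647.
12. Hudson, R. R. (1983). Properties of a neutral allele model with intragenic recombination. *Theor. Popul. Biol.* **23**, 183–201.
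13. Jenkins, P. A., Fearnhead, P. and Song, Y. S. (2015). Tractable diffusion and coalescent processes for weakly correlated loci. *Electron. J. Probab.* **20**. arXiv:1405.6863.
14. Jenkins, P. A. and Song, Y. S. (2010). An asymptotic sampling formula for the coalescent with recombination. *Ann. Appl. Probab.* **20**, 1005–1028.
15. Jenkins, P. A. and Song, Y. S. (2012). Padé approximants and exact two-locus sampling distributions. *Ann. Appl. Probab.* **22**, 576–607.
16. Kuhner, M. K., Yamato, J. and Felsenstein, J. (2000). Maximum likelihood estimation of recombination rates from population data. *Genetics* **156**, 1393–1401.
17. Lambert, A., Miró Pina, V. and Schertzer, E. (2021). Chromosome painting: how recombination mixes ancestral colors. *Ann. Appl. Probab.* **31**, 826–864.
18. Landau, Z., Vazirani, U. and Vidick, T. (2015). A polynomial time algorithm for the ground state of one-dimensional gapped local Hamiltonians. *Nature Physics* **11**, 566–569.
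19. Last, G. and Penrose, M. (2018). *Lectures on the Poisson Process*. Cambridge University Press.
20. Lubetzky, E. and Sly, A. (2016). Information percolation and cutoff for the stochastic Ising model. *J. Amer. Math. Soc.* **29**, 729–774.
21. McVean, G. A. T. and Cardin, N. J. (2005). Approximating the coalescent with recombination. *Phil. Trans. R. Soc. B* **360**, 1387–1393.
22. Sinclair, A. and Jerrum, M. (1989). Approximate counting, uniform generation and rapidly mixing Markov chains. *Inform. and Comput.* **82**, 93–133.
23. Terhorst, J. (2026). Rates of forgetting for the sequentially Markov coalescent. arXiv:2604.20629.
24. Weinberg, S. (1960). High-energy behavior in quantum field theory. *Phys. Rev.* **118**, 838–849.
25. Wiuf, C. and Hein, J. (1999). Recombination as a point process along sequences. *Theor. Popul. Biol.* **55**, 248–259.
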